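\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Greg}{G_{\mathrm{reg}}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Connections on the circle and cobordism]
{Connections on the circle and cobordism\\ of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
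Meinrenken and Woodward proved that the moduli space of flat connections on
a three-holed sphere is cobordant to a signed union of symplectic quotients
of products of coadjoint orbits. We give a short, finite dimensional proof.
The cobordism and its closed 2-form are written down directly from one
family of connections on the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple compact Lie group, connected and simply connected, and
identify $\g$ with $\g^*$ by an invariant inner product. Flat
$G$-connections on a sphere with $b$ holes correspond to solutions of
$d_1\cdots d_b=e$, with the $d_j$ in prescribed conjugacy classes. The
additive equation $x_1+\dots+x_b=0$, with the $x_j$ in prescribed coadjoint
orbits, defines an ordinary symplectic quotient. Jeffrey \cite{J} showed that
the two problems give the same symplectic space when the holonomies are
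small. Meinrenken and Woodward \cite{MW1} related them in general by a
cobordism, from which they derived Witten's volume formulas and the mixed
Pontrjagin numbers. In this paper we give an elementary proof of their
theorem.

To state it, fix a maximal torus $T$, a positive chamber $\ft_+$ and the
fundamental alcove $\Alc\subset\ft_+$, with interior $\Alc^\circ$. Write
$\Orb_\mu$ for the coadjoint orbit of $\mu\in\ft$, and $*\mu=-w_0\mu$, where
$w_0$ is the longest element of the Weyl group $W$. Let $\Waff^+$ consist of
the affine Weyl group elements that move $\Alc$ into $\ft_+$. We denote by
$\M(\Sigma_0^b,\mu_1,\dots,\mu_b)$ the moduli space of flat connections on
the $b$-holed sphere whose $j$th boundary holonomy is conjugate to
$\exp\mu_j$.

\begin{theorem}[Meinrenken--Woodward]\label{main}
Let $b\ge3$, and let $\mu_1,\dots,\mu_b\in\Alc^\circ$ be generic. There is a
compact oriented orbifold cobordism
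\begin{multline}\label{cob}
\M(\Sigma_0^b,\mu_1,\dots,\mu_b)\\
\sim\coprod_{w\in\Waff^+}(-1)^{\length(w)}
\big(\Orb_{*\mu_1}\times\dots\times\Orb_{*\mu_{b-1}}\times
\Orb_{w(*\mu_b)}\big)\qu G,
\end{multline}
the signs being taken relative to the symplectic orientations. It carries a
closed 2-form which restricts to the symplectic forms on its boundary. If
$G=\operatorname{SU}(n)$, then the cobordism and its ends are manifolds.
\end{theorem}

Here \emph{generic} means that the tuples $(d_j)$ and $(x_j)$ occurring on
the two sides have finite stabilizers in $G$. This is the regularity
hypothesis of \cite[Theorem 4.6]{MW1}. For any $\mu_1,\dots,\mu_{b-1}$ it
holds for an open dense set of $\mu_b$. The case $b=3$ is
\cite[Theorem 1.1]{MW1}, and the extension to more holes is noted there too.

The proof in \cite{MW1}, surveyed in \cite{MW2}, works with Banach manifolds
carrying Hamiltonian loop group actions. It compares induction with fusion,
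first for small moment maps by a normal form theorem, and then in general by
a Duistermaat--Heckman theorem for loop groups. We use none of these tools,
nor the theory of group valued moment maps \cite{AMM}, which is their finite
dimensional counterpart. Besides standard finite dimensional differential
geometry, we need only two textbook facts about the alcove and the definition
of the moduli space.

The idea is as follows. Put $r=b-1$, and take bump functions
$\chi_1,\dots,\chi_r$ of integral one, supported on consecutive arcs of the
circle. Given $x_j\in\Orb_{*\mu_j}$, join the two connections
\[
(x_1+\dots+x_r)\,ds\qquad\text{and}\qquad(\chi_1x_1+\dots+\chi_rx_r)\,ds
\]
by a straight line. The cobordism consists of those members of the family
whose holonomy is $\exp\mu_b$, modulo $T$. All connections on the line have
the same mean value, and for this reason a single formula gives a closed
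2-form on the whole cobordism. At the first end the holonomy is
$\exp(\sum x_j)$, and the choices of logarithm produce the union over
$\Waff^+$. At the second end the connection extends to a flat connection on
the surface, supported on $r$ disjoint strips. Stokes' theorem then
identifies the 2-form with that of Atiyah and Bott.

Several ingredients are borrowed. Reducing a cylinder is the strategy of
\cite{MW1}, and the perturbation in Section \ref{reduction} is due to
Ginzburg, Guillemin and Karshon \cite{GGK}. The form $\varpi$ below, and the
identities behind Lemma \ref{closed}, come from Alekseev, Malkin and
Meinrenken \cite{AMM}; see also \cite{J}. Apart from its signs,
Proposition \ref{additive} is an example in \cite[Section 5]{AMM}, and
\cite[Section 9]{AMM} computes the Atiyah--Bott form by a different use of
Stokes' theorem. Proposition \ref{orientation} could be extracted from the
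cross-section theorem of \cite{AMM} and the Clifford algebra volume forms of
\cite{AMW}. We prove all these statements directly. What we add is the
interpolating family, its extension over the strips, and a short argument for
the orientation.

Section 2 fixes conventions. In Section 3 we construct the cobordism and
prove Theorem \ref{main}. One step, the comparison of two orientations at
the second end, is carried out in Section 4.

\section{Preliminaries}

\subsection{The alcove}
Let $\Lambda\subset\ft$ be the kernel of $\exp$, so that
$\Waff=\Lambda\rtimes W$. We use real roots. Thus $\Alc^\circ$ is given by
$0<\alpha(\nu)<1$ for all positive roots $\alpha$, and $\ft^\perp$ has a
complex structure $J$ such that $\nu\in\ft$ acts on the root plane of
$\alpha>0$ by $2\pi\alpha(\nu)J$. For $\xi$ in this plane,
\begin{equation}\label{root}
\la\nu,[\xi,J\xi]\ra=2\pi\alpha(\nu)|\xi|^2.
\end{equation}
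The following facts are standard for simply connected $G$; see
\cite[Chapter V]{BD}.
\begin{enumerate}
\item[(A1)] The map $(gT,\nu)\mapsto g\exp(\nu)g^{-1}$ is a diffeomorphism
from $G/T\times\Alc^\circ$ onto the open set $\Greg$ of regular elements. In
particular, $\exp\nu$ has centralizer $T$ for $\nu\in\Alc^\circ$.
\item[(A2)] The complement of $\Greg$ is a finite union of submanifolds of
codimension at least three.
\end{enumerate}
Let $F$ be an equivariant map from a $G$-manifold $X$ to $G$. By (A1), the
\emph{cross-section} $Y=F^{-1}(\exp\Alc^\circ)$ is a $T$-invariant
submanifold, $F^{-1}(\Greg)=G\times_TY$, and
\begin{equation}\label{split}
T_xX=T_xY\oplus(\ft^\perp\cdot x),\qquad x\in Y.
\end{equation}
An orientation of $X$ and the complex orientation of $\ft^\perp$ therefore
give $Y$ an orientation, which we call the \emph{induced} one.

\subsection{Hamiltonian manifolds}
A moment map $\phi$ for a closed invariant 2-form $\omega$ is an equivariant
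map with $\iota(\xi_X)\omega=d\la\phi,\xi\ra$. If $d\phi$ is onto at $x$,
then $x$ has finite stabilizer. The converse holds if $\omega$ is
symplectic. The symplectic form on a coadjoint orbit is
$\omega([\xi,x],[\xi',x])=\la x,[\xi,\xi']\ra$, and its moment map is the
inclusion.

\subsection{Moduli spaces of flat connections}
Let $\Sigma=\Sigma_0^b$ have boundary circles $B_1,\dots,B_b$. As in
\cite{MW1}, the holonomy which is conjugate to $\exp\mu_j$ is measured
against the boundary orientation of $B_j$. Let $\Con_\mu$ be the conjugacy
class of $\exp\mu$. Holonomy along the boundary orientation identifies
\begin{equation}\label{hol}
\M(\Sigma,\mu_1,\dots,\mu_b)=
\{(d_j)\in\Con_{*\mu_1}\times\dots\times\Con_{*\mu_b}:\ d_1\cdots d_b=e\}/G,
\end{equation}
which gives the orbifold structure in the generic case.

A tangent vector at a flat connection $\bA\in\Omega^1(\Sigma,\g)$ is
represented by a $d_\bA$-closed 1-form, modulo $d_\bA$-exact ones, where
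$d_\bA=d+[\bA,\cdot]$. Since the boundary conjugacy classes are fixed, it has
a representative $\tilde a$ whose pull-back to $\partial\Sigma$ is zero. On
such representatives the Atiyah--Bott form \cite{AB} is defined by
\begin{equation}\label{AB}
\omega_{AB}(\tilde a,\tilde a')=\int_\Sigma\la\tilde a,\tilde a'\ra .
\end{equation}
Here and below, pairings and brackets of forms include the wedge product.

\section{Construction of the cobordism}

\subsection{A family of connections on the circle}
Put $r=b-1$ and $\tau=\mu_b$, and let
\[
M=\Orb_{*\mu_1}\times\dots\times\Orb_{*\mu_r},\qquad
\Phi(x)=x_1+\dots+x_r,
\]
with the product symplectic form $\omega_M$ and its orientation. For
$j=1,\dots,r$ choose a smooth function $\chi_j$ of integral one, supported in
the interior of $I_j=[\frac{j-1}{r},\frac jr]$. Choose also a smooth function
$f$ on $[0,1]$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$.
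For $s\in[0,1]$ define $A_s:[0,1]\times M\to\g$ by
\[
A_s(t,x)=(1-f(t))\sum_jx_j+f(t)\sum_j\chi_j(s)\,x_j .
\]
The essential property of this family is
\begin{equation}\label{mean}
\int_0^1A_s\,ds=\Phi\qquad\text{for all }t.
\end{equation}
Let $h_s:[0,1]\times M\to G$ be the parallel transport, defined by
$h_s^{-1}\dot h_s=A_s$ and $h_0=e$. A dot always denotes
$\partial/\partial s$. The maps $h_s$ are equivariant, and the holonomy is
\[
h_1(0,x)=\exp\Phi(x),\qquad h_1(1,x)=\exp x_1\cdots\exp x_r.
\]
Consider the cross-section and the map
\[
Y=h_1^{-1}(\exp\Alc^\circ)\subset[0,1]\times M,\qquad
\phi:Y\to\Alc^\circ,\quad\exp\phi=h_1 .
\]
Since $M$ is compact, $\phi$ is proper. Let $Y_t\subset M$ be the slice of
$Y$ at $t$, and $\phi_t$ the restriction of $\phi$ to it. With the induced
orientations, $\partial Y=Y_1\sqcup(-Y_0)$.

The $\g$-valued 1-forms $\beta_s=dh_s\,h_s^{-1}$ on $[0,1]\times M$ satisfy
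\begin{equation}\label{beta}
\beta_0=0,\qquad\dot\beta_s=\Ad_{h_s}dA_s,\qquad
d\beta_s=\tfrac12[\beta_s,\beta_s].
\end{equation}
On $Y$ we also have $\beta_1=d\phi$. Define invariant 2-forms on
$[0,1]\times M$ by
\[
\omega=\omega_M+\varpi,\qquad
\varpi=\frac12\int_0^1\la\beta_s,\dot\beta_s\ra\,ds .
\]
Integration by parts shows that
\begin{equation}\label{parts}
\varpi(v,v')=\int_0^1\la\beta_s(v),\dot\beta_s(v')\ra\,ds
\qquad\text{if }\beta_1(v)=0 .
\end{equation}

\begin{lemma}\label{closed}
The restriction of $\omega$ to $Y$ is closed, and $\phi$ is a moment map for
the action of $T$.
\end{lemma}

\begin{proof}
By \eqref{beta},
\[
d\la\beta,\dot\beta\ra
=\tfrac12\la[\beta,\beta],\dot\beta\ra-\la\beta,[\beta,\dot\beta]\ra
=-\tfrac16\,\tfrac{\partial}{\partial s}\la[\beta,\beta],\beta\ra .
\]
Hence $d\varpi=-\frac1{12}\la[\beta_1,\beta_1],\beta_1\ra$. This vanishes on
$Y$, where $\beta_1$ takes values in $\ft$.

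For $\xi\in\ft$, equivariance gives $\beta_s(\xi_Y)=\xi-\Ad_{h_s}\xi$, which
is zero at $s=1$. By \eqref{parts}, \eqref{beta} and \eqref{mean},
\[
\iota(\xi_Y)\varpi=\la\xi,\beta_1\ra-\int_0^1\la\xi,dA_s\ra\,ds
=d\la\phi-\Phi,\xi\ra .
\]
Now add $\iota(\xi_Y)\omega_M=d\la\Phi,\xi\ra$.
\end{proof}

\subsection{The additive end}

\begin{proposition}\label{additive}
The form $\omega$ is symplectic on $Y_0$. The reduced space
$\phi_0^{-1}(\tau)/T$ is the right hand side of \eqref{cob}, with the same
stabilizers. In the generic case the symplectic forms agree, and the signs in
\eqref{cob} compare the induced orientation of $Y_0$ with the symplectic one.
\end{proposition}

\begin{proof}
Let $x\in Y_0$. Then $\Phi(x)$ is fixed by $\exp\Phi(x)=\exp\phi(x)$, so it
lies in $\ft$ by (A1). Therefore
\[
Y_0=\coprod_{l\in\Lambda}\Phi^{-1}(\Alc^\circ+l),
\]
with $\phi_0=\Phi-l$ on the $l$th piece. On $Y_0$ we have $h_s=\exp(s\Phi)$
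and $\beta_s=s\,d\Phi$. Since $\la d\Phi,d\Phi\ra=0$, it follows that
$\omega=\omega_M$ there.

For $\xi\in\ft^\perp$ and $v\in T_xY_0$ we have
$\omega_M(\xi_M,v)=\la\xi,d\Phi(v)\ra=0$. The splitting \eqref{split} is thus
$\omega_M$-orthogonal, and $Y_0$ is symplectic. On the summand $\ft^\perp$
the form is $\la\Phi(x),[\xi,\xi']\ra$. By \eqref{root}, the two orientations
of the $l$th piece differ by the sign of $\prod_{\alpha>0}\alpha(\tau+l)$.

Translation by $l$ factors uniquely as $uw$ with $u\in W$ and $w\in\Waff^+$,
and $l\mapsto w$ is a bijection $\Lambda\to\Waff^+$. Since
$\tau+l\in u\,\ft_+$ and translations preserve orientation, the sign above is
$\det u=(-1)^{\length(w)}$. By the shifting trick, the $l$th piece reduces to
\[
\Phi^{-1}(\tau+l)/T=(M\times\Orb_{-\tau-l})\qu G
=(M\times\Orb_{*(w\tau)})\qu G .
\]
Finally, conjugation by $*$ permutes $\Waff^+$ and preserves lengths, so we
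may reindex to replace $*(w\tau)$ by $w(*\tau)$.
\end{proof}

\subsection{The multiplicative end}
The next statement is proved in Section \ref{last}.

\begin{proposition}\label{orientation}
The form $\omega$ is symplectic on $Y_1$, and its orientation is the induced
one.
\end{proposition}

\begin{proposition}\label{multiplicative}
The reduced space $\phi_1^{-1}(\tau)/T$ is $\M(\Sigma,\mu_1,\dots,\mu_b)$,
with the same stabilizers. In the generic case, $\omega$ descends to
$\omega_{AB}$.
\end{proposition}

\begin{proof}
By (A1), $\exp:\Orb_{*\mu_j}\to\Con_{*\mu_j}$ is a diffeomorphism. In
\eqref{hol} we may conjugate $d_b$ to $\exp(-\tau)$, which leaves the action
of $T$. Setting $d_j=\exp x_j$ for $j\le r$ gives the first claim.

Parametrize $B_b$ by $s\in\mathbb{R}/\mathbb{Z}$, against its boundary
orientation. Choose disjoint strips in $\Sigma$, the $j$th joining an arc of
$I_j\subset B_b$ around the support of $\chi_j$ to $B_j$. Pull $\chi_j\,ds$
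back along this strip and extend by zero. This gives closed 1-forms
$\sigma_j$ with disjoint supports, and $\int_{B_j}\sigma_j=1$ for the boundary
orientation. The connection
\[
\bA=x_1\sigma_1+\dots+x_r\sigma_r
\]
is flat, and restricts to $A_s(1,x)\,ds$ on $B_b$. A loop that crosses the
$j$th strip once, in the direction of increasing $s$, and meets no other
strip has holonomy $\exp x_j$. So $\bA$ represents the point of \eqref{hol}
assigned to $x$.

Let $v=([\xi_j,x_j])_j$ be tangent to $\phi_1^{-1}(\tau)$, so that
$\beta_1(v)=0$. It changes $\bA$ by $a=\sum_j[\xi_j,x_j]\sigma_j$. Choose
$\zeta\in\Omega^0(\Sigma,\g)$ with boundary values
\[
\zeta=\xi_j\ \text{ on }B_j\quad(j\le r),\qquad
\zeta=-\Ad_{h_s}^{-1}\beta_s(v)\ \text{ on }B_b .
\]
The last function is smooth on the circle, since it vanishes near $s=0$ and
$s=1$. The form $\tilde a=a+d_\bA\zeta$ pulls back to zero on
$\partial\Sigma$. This is clear on $B_j$ for $j\le r$, and on $B_b$ it is the
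middle equation of \eqref{beta}.

Define $a',\zeta',\tilde a'$ in the same way for a second vector $v'$. By
Stokes' theorem $\int_\Sigma\la\tilde a,d_\bA\zeta'\ra=0$. Also
$\la a,a'\ra=0$, because $\sigma_i\wedge\sigma_j=0$ for all $i,j$. Hence
\begin{align*}
\omega_{AB}(\tilde a,\tilde a')
&=\int_\Sigma\la d_\bA\zeta,a'\ra=\int_{\partial\Sigma}\la\zeta,a'\ra\\
&=\sum_{j=1}^r\la\xi_j,[\xi_j',x_j]\ra
+\int_0^1\la\Ad_{h_s}^{-1}\beta_s(v),dA_s(v')\ra\,ds .
\end{align*}
The sum is $\omega_M(v,v')$. The integral is $\varpi(v,v')$, by \eqref{beta}
and \eqref{parts}.
\end{proof}

\subsection{Reduction}\label{reduction}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Y_0$ and $Y_1$ are symplectic, the $\mu_j$ are generic exactly when
$\tau$ is a regular value of $\phi_0$ and $\phi_1$. Such values form an open
dense set, by properness and Sard's theorem.

If $\tau$ is a regular value of $\phi$ as well, the cobordism is simply
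$\phi^{-1}(\tau)/T$. To cover all generic $\tau$, choose a ball $U$ around
$\tau$ consisting of regular values of $\phi_0$ and $\phi_1$, and a regular
value $\tau'\in U$ of $\phi$. Let $\gamma:[0,1]\to U$ be a smooth path with
$\gamma(0)=\gamma(1)=\tau$ and $\gamma=\tau'$ on $[\frac14,\frac34]$. Put
\[
P=\{(t,x)\in Y:\ \phi(t,x)=\gamma(t)\},\qquad N=P/T .
\]
Both $d\phi$ and $d(\phi-\gamma)$ are onto at every point of $P$. For
$t\in[\frac14,\frac34]$ this holds by the choice of $\tau'$. For other $t$ it
holds already on $TY_t$, because $\phi_t$ is $\phi_0$ or $\phi_1$. Thus $P$ is
a compact manifold with boundary $\phi_1^{-1}(\tau)\sqcup\phi_0^{-1}(\tau)$.
By Lemma \ref{closed} its stabilizers in $T$ are finite, so $N$ is an
orbifold.

Let $\theta\in\Omega^1(P,\ft)$ be an invariant form with $\theta(\xi_P)=\xi$.
The closed invariant form
\[
\omega|_P+d\la\gamma-\tau,\theta\ra
\]
has contraction $d\la\gamma,\xi\ra-d\la\gamma-\tau,\xi\ra=0$ with $\xi_P$. It
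therefore descends to $N$. On $\partial P$ it equals $\omega$, since
$\gamma=\tau$ there.

Along $P$ we have $TY\cong TN\oplus\ft\oplus\ft$. The first copy of $\ft$
consists of the orbit directions, and the second is the normal bundle,
trivialized by $d(\phi-\gamma)$. Orient $\ft\oplus\ft$ by the symplectic form
$\la\xi,\eta'\ra-\la\xi',\eta\ra$. The induced orientation of $Y$ then orients
$N$. On $Y_0$ and $Y_1$, this rule takes the symplectic orientation to the
symplectic orientation of the reduced space. Propositions \ref{additive},
\ref{orientation} and \ref{multiplicative} now show that $N$ is the required
cobordism.

Finally let $G=\operatorname{SU}(n)$, and suppose that $g\in T$ fixes
$(t,x)\in P$. Each $x_j$ preserves the eigenspaces of $g$. Hence $(t,x)$ is
fixed by all elements of $T$ that act by a scalar on each of these
eigenspaces. The stabilizer being finite, $g$ has only one eigenspace and is
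central. So $T/Z(G)$ acts freely on $P$, and $N$ is a manifold with boundary.
\end{proof}

\section{The orientation of the cross-section}\label{last}

It remains to prove Proposition \ref{orientation}. Throughout this section
$t=1$. We write tangent vectors to $M$ as $v=([\xi_j,x_j])_j$, and put
$k_j=\exp x_1\cdots\exp x_{j-1}$. For $s\in I_j$, the element $h_s$ lies in
$k_j\exp(\mathbb{R}x_j)$, and
\begin{equation}\label{piece}
\dot\beta_s(v)=\chi_j(s)\Ad_{h_s}[\xi_j,x_j]
=-\tfrac{\partial}{\partial s}\Ad_{h_s}\xi_j .
\end{equation}
Integrating, we find
\begin{equation}\label{increments}
\beta_1(v)=\sum_ju_j(v),\qquad
u_j(v):=\int_{I_j}\dot\beta_s(v)\,ds=\Ad_{k_j}(1-\Ad_{\exp x_j})\xi_j .
\end{equation}
The space $T_xY_1$ is given by the condition $\beta_1(v)\in\ft$.

\begin{lemma}\label{nondeg}
The form $\omega$ is non-degenerate on $Y_1$.
\end{lemma}

\begin{proof}
Let $v$ lie in the kernel of $\omega$ on $T_xY_1$. By Lemma \ref{closed},
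$\beta_1(v)=d\phi(v)=0$. By \eqref{piece}, the vector
$c_j=\beta_s(v)+\Ad_{h_s}\xi_j$ is independent of $s\in I_j$. For every
$v'\in T_xM$ we have
$\omega_M(v,v')=\sum_j\int_{I_j}\la\Ad_{h_s}\xi_j,\dot\beta_s(v')\ra\,ds$.
Adding \eqref{parts} gives
\[
\omega(v,v')=\sum_j\la c_j,u_j(v')\ra .
\]
This linear function of $v'$ vanishes when $\beta_1(v')\in\ft$. So it equals
$\la c,\beta_1(v')\ra$ for some $c\in\ft^\perp$.

By \eqref{increments}, the vector $\Ad_{k_j}^{-1}(c_j-c)$ is then orthogonal
to the image of $1-\Ad_{\exp x_j}$. It is thus fixed by $\exp x_j$, and
commutes with $x_j$ by (A1). Subtracting it from $\xi_j$ leaves $v$ unchanged
and replaces $c_j$ by $c$. We may therefore assume that
\[
\xi_j=\Ad_{h_s}^{-1}\big(c-\beta_s(v)\big),\qquad s\in I_j .
\]
Consecutive intervals share an endpoint, so all the $\xi_j$ are equal. Taking
$s=0$ and $s=1$, their common value is $c=\Ad_{h_1}^{-1}c$. But $h_1$ fixes no
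non-zero vector of $\ft^\perp$. Hence $c=0$ and $v=0$.
\end{proof}

\begin{lemma}\label{sign}
The symplectic and induced orientations of $Y_1$ agree.
\end{lemma}

\begin{proof}
We let $\mu_1,\dots,\mu_r$ vary in $\Alc^\circ$. The manifolds $Y_1$ then fill
out a subset $\mathcal Y\subset\g^r$, and by (A1) the exponential map
identifies
\[
G\times_T\mathcal Y\cong\{(d_1,\dots,d_r)\in\Greg^r:\ d_1\cdots d_r\in\Greg\}.
\]
The projections and the product map $G^r\to G$ are submersions. By (A2), the
right hand side is the complement in $G^r$ of finitely many submanifolds of
codimension at least three, so it is connected. Since $T$ is connected, so is
$\mathcal Y$. The splitting \eqref{split} and the forms $\omega_M$, $\omega$
depend continuously on $x\in\mathcal Y$. By Lemma \ref{nondeg}, it suffices to
compare the orientations at one point.

Take $x=(\epsilon\lambda,\dots,\epsilon\lambda)$, with $\lambda\in\Alc^\circ$
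and $\epsilon>0$ small. The coordinates $\xi=(\xi_j)$ identify $T_xM$ with the
complex vector space $(\ft^\perp)^r$. Both summands in \eqref{split} are
complex subspaces: $\ft^\perp\cdot x$ is the diagonal, and $T_xY_1$ is the
kernel of the complex linear map $\beta_1$ in \eqref{increments}. By
\eqref{root}, there is a constant $C>0$ with
\[
\omega_M(v,Jv)\ge C\epsilon|\xi|^2 .
\]
So $T_xM$ has the complex orientation, and the induced orientation of $T_xY_1$
is the complex one too. On the other hand, \eqref{piece} shows that
$\dot\beta_s(v)$ and $\beta_s(v)$ are $O(\epsilon|\xi|)$. Hence
$\varpi(v,Jv)=O(\epsilon^2|\xi|^2)$. For small $\epsilon$ we get
$\omega(v,Jv)>0$ for all $v\neq0$, so $\omega$ also defines the complex
orientation of $T_xY_1$.
\end{proof}

This proves Proposition \ref{orientation}, and completes the proof of
Theorem \ref{main}.

\begin{remark}
In \cite[Theorem 4.6]{MW1} the points $\mu_j$ with $j<b$ may also lie on walls
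of $\Alc$, provided that $\alpha(\mu_j)<1$ for all roots $\alpha$. Our proof
covers this case. The elements $x_j$ and $\exp x_j$ still have the same
centralizer, so only Lemma \ref{sign} needs a further argument.

Given $x\in Y_1$, write $x_j=\Ad_{g_j}\nu_j$ with $\nu_j=*\mu_j$. Replace
$\nu_j$ by $\nu_j+\epsilon\lambda\in\Alc^\circ$. After conjugating all the
entries by an element tending to $e$, we obtain points
$x^\epsilon\in\mathcal Y$ tending to $x$. Use the $g_j$ and this element to
identify the tangent space at $x^\epsilon$ with $(\ft^\perp)^r$. Let $E$ be
the sum over $j$ of the root planes with $\alpha(\nu_j)=0$, and rescale $E$ by
$\epsilon^{-1/2}$. Then $\beta_s$ and $\dot\beta_s$ are $O(\epsilon^{1/2})$ on
$E$. As $\epsilon\to0$, the splitting \eqref{split} at $x^\epsilon$ tends to
\[
T_xM\oplus E=(T_xY_1\oplus E)\oplus(\ft^\perp\cdot x).
\]
The forms $\omega_M$ and $\omega$ tend to their values at $x$, plus one and
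the same symplectic form on $E$. The two orientations therefore agree at $x$,
because they do at $x^\epsilon$.
\end{remark}

\end{document}
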